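\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ssup}{ssup}
\DeclareMathOperator{\Hull}{Hull}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Big Souslin algebras from diamond alone}
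\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Jensen's principle $\dia$ implies the existence of a Souslin
$(\omega_1,\omega_2)$-forest, and hence of a Souslin algebra that is not
generated by a Souslin tree. No square sequence, morass or Kurepa tree is
needed. We also show that $\dia$ yields neither a chain homogeneous Souslin
algebra nor, granted the consistency of a supercompact cardinal, a coherent
Souslin $(\omega_1,\omega_2)$-forest closed under finite modifications.
\end{abstract}
\maketitle

\section*{Introduction}

In its algebraic form, Souslin's problem asks whether there is a complete,
atomless Boolean algebra which is $\aleph_0$-distributive and satisfies the
countable chain condition. The regular open algebra of a Souslin tree is such
a \emph{Souslin algebra}, and the examples that arise in this way are exactly
those with $\aleph_1$ complete generators. Following \cite{SF} we call them
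\emph{small} and all others \emph{big}. By a theorem of Solovay a Souslin
algebra has at most $2^{\aleph_1}$ elements \cite[Thm.~30.20]{JechBook}.

Jensen obtained small Souslin algebras from $\dia$. For big ones he used
$\dia$ together with $\square_{\omega_1}$, cf.~\cite{DJ,JS}. Jech \cite{Jech}
approached them through Souslin messes, now called Souslin forests. He added
these by forcing and asked whether there is a Souslin
$(\omega_1,\omega_2)$-forest in $L$. Laver derived one from $\dia$ and Silver's
principle $\mathsf W$, but his proof was not published. Scharfenberger-Fabian
\cite{SF} constructed a big Souslin algebra from $\dia^+$, with the additional
feature that all its maximal chains are isomorphic. Eskew \cite{Eskew} obtained
coherent Souslin forests by forcing and from a strengthening $\mathsf W^*$ of
Silver's principle. Recently Notaro \cite{Notaro} derived $\mathsf W^*$ from
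$\dia$ and a morass, or just a suitable quagmire, and did so at higher
cardinals as well.

Each of these combinatorial hypotheses includes $\square_{\omega_1}$ or
provides a Kurepa tree. All of them therefore fail after the Levy collapse of a
Mahlo cardinal to $\aleph_2$, although $\dia$ holds there. Our main result is
that the additional assumptions can be dropped:
\begin{quote}
\emph{$\dia$ implies that there are a Souslin $(\omega_1,\omega_2)$-forest and
a big Souslin algebra.}
\end{quote}
In contrast, the special features of the earlier examples do need more than
$\dia$. We prove that Jensen's subcomplete forcing axiom together with $\dia$
excludes coherent forests of the kind built by Eskew and Notaro. We also give a
model of $\dia$ without chain homogeneous Souslin algebras, which answers a
question from \cite{SF}.

When a big Souslin algebra is built as the union of a chain of small ones, the
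difficulty lies at the stages of cofinality $\omega_1$. No choice is left at
such a stage, so its antichains must have been dealt with earlier. A square
sequence would single out the countable pieces to attend to. Without one, a
stage of cofinality $\omega$ has $\aleph_1$ many candidates, and the usual
sealing argument handles only countably many.

We get around this by letting the forest depend on a generic branch through a
Souslin tree $T$ which carries involutions $\varphi_\delta$, $\delta<\omega_1$.
The $\dia$-sequence assigns to each $\delta$ a family of nowhere dense sets,
and we arrange that the forests over a node $u$ and over $\varphi_\delta u$
avoid these sets between them. This requirement concerns only countable sets of
coordinates, so it passes through stages of cofinality $\omega_1$. An
uncountable antichain at such a stage would violate it for some $\delta$.

Some ingredients have predecessors. Extending a coherent family of functions on
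$\omega_2$ along countably generated ideals goes back to Koszmider
\cite{Koszmider}, see also \cite{Eskew}. Automorphisms serve to pass limit
stages in \cite{SF}, though in a different way. Guessing initial segments of
$\aleph_1$ many branches is part of $\mathsf W^*$; we use the full binary tree
where \cite{Eskew,Notaro} use a Kurepa tree. Propagating choices along an
acyclic graph of automorphisms is akin to the separation technique of Krueger
and Stejskalov\'a \cite{KS}.

Section~\ref{sec:prelim} introduces forests and their versions over a tree.
Sections~\ref{sec:diamond} and~\ref{sec:tests} supply the tools for the
construction. The theorems are stated in Section~\ref{sec:results}, and the
construction occupies Section~\ref{sec:proof}. The two negative results and
some questions are found in Section~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

We work in {\sf ZFC}. Trees are normal and grow upwards, $T_\gamma$ is the
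$\gamma$-th level of $T$, and $u\uhr\gamma$ is the predecessor of $u$ on that
level. For forcing conditions, $p\le q$ means that $p$ is stronger. A
\emph{model} $M$ is a countable elementary submodel of some large $H_\theta$
which contains the objects fixed up to that point. If $g$ is a
$\{0,1\}$-valued function and $t$ is a finite set, then $g+t$ results from $g$
by changing its values on $t\cap\dom g$. We call $g+t$ a \emph{finite
modification} of $g$.

\subsection{Forests}

An \emph{$(\omega_1,\omega_2)$-forest}, for short a \emph{forest}, is a
non-empty set $\cF$ of $\{0,1\}$-valued functions on countable subsets of
$\omega_2$ which is closed under restrictions, and in which each member has
extensions to all larger countable domains. We order $\cF$ by reverse
inclusion. As in \cite{Notaro}, it is \emph{Souslin} if
\begin{enumerate}[(i)]
\item only countably many members share any given domain,
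\item no function with uncountable domain has all its countable restrictions
in $\cF$,
\item $\cF$ has the c.c.c.
\end{enumerate}
It is \emph{coherent} if any two members differ at only finitely many points of
their common domain.

\begin{lm}\label{lm:forest}
Let $\cF$ be a c.c.c.\ forest which is closed under finite modifications. Then
$\cF$ is Souslin. Its completion $\B$ is a Souslin algebra, and $\B\uhr b$ is
big for every $b>0$. Under {\sf CH} we have $|\B|=\aleph_2$.
\end{lm}
\begin{proof}
The members with domain $Y$ form a maximal antichain $\cF_Y$, which gives (i).
If $f$ violated (ii), then the functions $f\uhr(\xi+1)+\{\xi\}$, for $\xi$
among the first $\omega_1$ points of $\dom f$, would form an uncountable
antichain.

Countably many maximal antichains of $\cF$ are refined by $\cF_Y$ as soon as
$Y$ contains the domains of all their members. So $\B$ is
$\aleph_0$-distributive. Likewise, each element of $\B$ is the sum of a subset
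of some $\cF_Y$; call $Y$ a support of that element. Thus
$|\B|\le\aleph_2^{\aleph_0}$. Given $b>0$ and $\aleph_1$ many elements below
$b$, fix supports for $b$ and these elements, and choose $\xi$ outside all of
them. The automorphism induced by $g\mapsto g+\{\xi\}$ fixes pointwise the
complete subalgebra of $\B\uhr b$ generated by the given elements. But it moves
the product of $b$ with the condition $\{(\xi,0)\}$. So they do not generate
$\B\uhr b$. In particular $\B$ is atomless.
\end{proof}

\subsection{Systems over a Souslin tree}

A \emph{class on $Y$} is the set of all finite modifications of some $g\in2^Y$.
Let $T$ be a Souslin tree and $\cI$ an ideal of countable subsets of
$\omega_2$.

\begin{defi}
A \emph{system on $\cI$} assigns to each $Y\in\cI$ and all sufficiently high
$u\in T$ a class $F_Y(u)$ on $Y$, subject to the following.
\begin{enumerate}[(i)]
\item There is $\gamma<\omega_1$ such that $F_Y(u)$ depends only on
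$u\uhr\gamma$. The least such $\gamma$ is denoted by $\ell(Y)$, and we regard
$F_Y(u)$ as defined whenever $\hgt u\ge\ell(Y)$.
\item If $Z\subseteq Y$ and $\hgt u\ge\ell(Y)$, then
$F_Z(u)=\{g\uhr Z\mid g\in F_Y(u)\}$.
\end{enumerate}
\end{defi}

A class on $Y\cup Z$ is determined by its restrictions to $Y$ and $Z$. Hence
$\ell(Y\cup Z)=\max\{\ell(Y),\ell(Z)\}$. For the same reason, systems on $\cI$
and $\cJ$ which agree on $\cI\cap\cJ$ have a unique common extension to the
ideal generated by $\cI\cup\cJ$.

Suppose a system on $[\alpha]^{\le\omega}$ is given. Let $\PP_\alpha$ consist
of the pairs $(u,g)$ such that $Y=\dom g$ is a countable subset of $\alpha$,
$\hgt u\ge\ell(Y)$ and $g\in F_Y(u)$. The order is extension in both
coordinates. Conditions $(u,g)$ and $(v,h)$ are compatible if and only if $u$
and $v$ are comparable and $g\cup h$ is a function. We write
$(u,g)\uhr\eta=(u,g\uhr\eta)$.

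\begin{lm}\label{lm:reflect}
Let $\eta<\alpha$, let $\PP_\eta$ have the c.c.c., and let $A$ be a maximal
antichain of $\PP_\alpha$. Let $M$ be a model containing the system and
$\eta,\alpha,A$. If $p=(u,g)\in\PP_\alpha$ and $\dom g\setminus\eta$ is covered
by a countable set in $M$, then $p$ is compatible with a member of $A\cap M$.
\end{lm}
\begin{proof}
After extending $p$ we may assume that $Y=\dom g\setminus\eta$ belongs to $M$.
Then $p_0=(u\uhr\ell(Y),g\uhr Y)$ belongs to $M$, because levels and classes
are countable. Let $E\in M$ be the set of conditions that extend both $p_0$ and
a member of $A$. By the c.c.c.\ there is a countable $E_0\subseteq E$ such that
each condition of $\PP_\eta$ which is compatible with $r\uhr\eta$ for some
$r\in E$ is so for some $r\in E_0$. We can take $E_0\in M$. Since $p$ has an
extension in $E$, there is $r\in E_0$ with $r\uhr\eta$ compatible with
$p\uhr\eta$. As $r\le p_0$, the conditions $r$ and $p$ are compatible. The
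member of $A$ extended by $r$ lies in $M$.
\end{proof}

\section{Involutions and sparse guesses}\label{sec:diamond}

In this section and the next we assume $\dia$, and therefore {\sf CH}. We first
provide the tree over which the system will be built.

\begin{lm}\label{lm:tree}
There is a Souslin tree $T$ with automorphisms $\varphi_\delta$,
$\delta<\omega_1$, of order two such that
\begin{enumerate}[a)]
\item $\varphi_\delta$ fixes all nodes of height at most $\delta$;
\item for each $\gamma$, the graph on $T_\gamma$ which has an edge
$\{u,\varphi_\delta u\}$ with label $\delta$ for all $u\in T_\gamma$ and
$\delta<\gamma$ has no loops, multiple edges or cycles.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\Gamma$ be the free product of the two-element groups
$\{1,\varphi_\delta\}$, $\delta<\omega_1$, and let $\Gamma_\gamma$ be generated
by the $\varphi_\delta$ with $\delta<\gamma$. We construct $T$ with an action
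of $\Gamma$ such that $\Gamma_\gamma$ acts simply transitively on $T_\gamma$,
while the remaining generators act trivially there. This implies a) and b).

Let $T_0$ be a singleton. Given $T_\gamma$, pick $u\in T_\gamma$, let
$T_{\gamma+1}$ be a copy of $\Gamma_{\gamma+1}$ with the left translation
action, and place $w\in\Gamma_{\gamma+1}$ above $wu$.

Let $\gamma$ be a limit. The cofinal branches of the tree built so far form a
Polish space, on which the countable group $\Gamma_\gamma$ acts freely by
homeomorphisms. If the $\dia$-sequence proposes a maximal antichain, the
branches meeting it form a dense open set. By the Baire category theorem this
set contains a whole orbit. If no maximal antichain is proposed, take any
orbit. Let $T_\gamma$ consist of limits for the branches in the chosen orbit.
By transitivity every earlier node has an extension in $T_\gamma$. Every
maximal antichain of $T$ is sealed at some stage, so $T$ is Souslin.
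\end{proof}

The second lemma spreads guesses over $\omega_2$ in such a way that a fixed
countable set eventually receives only finitely many of them at a time.

\begin{lm}\label{lm:guess}
There are partial functions $d_\delta$ from $\omega_2$ to $\omega_1$, for
$\delta<\omega_1$, with the following properties.
\begin{enumerate}[a)]
\item If $Y\subseteq\omega_2$ is countable, then $Y\cap\dom d_\delta$ is finite
for all sufficiently large $\delta$.
\item Let $\beta_i<\omega_2$, $i<\omega_1$, be distinct and let
$\nu:\omega_1\times\omega_1\to\omega_1$. Then for stationarily many $\delta$,
$$(\forall\xi<\delta)(\exists i<\delta)\quad d_\delta(\beta_i)=\nu(\xi,i).$$
\end{enumerate}
\end{lm}
\begin{proof}
Fix distinct functions $r_\beta:\omega_1\to2$ for $\beta<\omega_2$. Let
$(\gamma_\eta,P_\eta)$, $\eta<\omega_1$, list all pairs $(\gamma,P)$ with
$\gamma<\omega_1$ and $P$ a countable set of functions from $\gamma$ to $2$.
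Use $\dia$ to guess, at each limit $\delta$, functions $z_i:\delta\to2$ for
$i<\delta$ and a function $\nu_\delta:\delta\times\delta\to\delta$. Call
$\iota:\delta\to\delta$ \emph{sparse} if the $z_{\iota(\xi)}$, $\xi<\delta$,
are pairwise distinct and
$$\{z_{\iota(\xi)}\uhr\gamma_\eta\mid\xi<\delta\}\cap P_\eta
\text{ is finite whenever }\eta,\gamma_\eta<\delta.$$
If there is a sparse $\iota$, choose one and put
$d_\delta(\beta)=\nu_\delta(\xi,\iota(\xi))$ whenever
$r_\beta\uhr\delta=z_{\iota(\xi)}$. In all other cases $d_\delta(\beta)$ is
undefined.

For a), choose $\gamma$ such that $\beta\mapsto r_\beta\uhr\gamma$ is injective
on $Y$. Choose $\eta$ such that $\gamma_\eta=\gamma$ and $P_\eta$ is the image
of $Y$ under this map. Every $\delta>\eta,\gamma$ is as required.

For b), there are stationarily many $\delta=M\cap\omega_1$, with $M$ a model,
at which $z_i=r_{\beta_i}\uhr\delta$ for all $i<\delta$ and
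$\nu_\delta=\nu\uhr(\delta\times\delta)$. It suffices to show that a sparse map
exists at such a $\delta$. The $z_i$ are distinct by elementarity. For
$\eta<\delta$ let
$P'_\eta=P_\eta\setminus\{r_{\beta_\delta}\uhr\gamma_\eta\}$. This set belongs
to $M$, since $P_\eta$ is both an element and a subset of $M$. Enumerate
$\delta$ without repetitions as $\{\xi_n\mid n<\omega\}$. Recursively choose
distinct $i_n<\delta$ with
$$r_{\beta_{i_n}}\uhr\gamma_\eta\notin P'_\eta
\quad\text{for all }\eta\in\{\xi_0,\dots,\xi_n\}.$$
This is possible because the requirement on $i_n$ has its parameters in $M$ and
is met by $\delta$. The map $\xi_n\mapsto i_n$ is sparse.
\end{proof}

We fix $T$, $(\varphi_\delta)$ and $(d_\delta)$ as in these two lemmas.

\section{Tests and separated sets}\label{sec:tests}

\subsection{Tame sets}

We shall have to correct functions while leaving them untouched on prescribed
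sets. Here we describe the sets which occur in this role.

Fix surjections $e_\eta:\omega_1\to\eta$ for $0<\eta<\omega_2$, and let
$e_0=\varnothing$. A set $W\subseteq\omega_2$ is \emph{$\delta$-full} if
$e_\eta[\delta]\subseteq W$ for all $\eta\in W$. It is then $\delta'$-full for
all $\delta'\le\delta$. Ordinals are $\delta$-full, and so are arbitrary unions
and intersections of $\delta$-full sets. For $\delta<\omega_1$, each countable
subset of $\alpha$ lies in a countable $\delta$-full subset of $\alpha$.

For $\beta<\omega_2$ enumerate $[\beta]^{\le\omega}$ as
$\{S_{\beta,\nu}\mid\nu<\omega_1\}$. Write $\ssup S=\sup\{\xi+1\mid\xi\in S\}$.
A countable set $S\subseteq\omega_2$ is \emph{$\delta$-old} if each non-empty
initial segment $S'$ of $S$, including $S$ itself, equals $S_{\ssup S',\nu}$
for some $\nu<\delta$. A countable set of ordinals has countably many initial
segments, so it is $\delta$-old for all sufficiently large $\delta<\omega_1$.

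A set is \emph{$\delta$-tame} if it is the union of a $\delta$-old set and a
$\delta$-full set.

\begin{lm}\label{lm:traces}
If $Y$ is countable and $\delta<\omega_1$, then
$\{S\cap Y\mid S\text{ is $\delta$-old}\}$ is countable.
\end{lm}
\begin{proof}
Suppose $S\cap Y\neq\varnothing$. There are only countably many possible values
of $\beta=\ssup(S\cap Y)$. We have $\ssup(S\cap\beta)=\beta$, so
$S\cap Y=S_{\beta,\nu}\cap Y$ for some $\nu<\delta$.
\end{proof}

\subsection{Tests}

Let $\beta<\omega_2$ have cofinality $\omega$. A \emph{test at $\beta$} is a
triple $(X,\gamma,K)$, where $X$ is a countable cofinal subset of $\beta$,
$\gamma<\omega_1$, and $K$ assigns a countable set $K(u)\subseteq2^X$ to each
$u\in T_\gamma$. For higher nodes we put $K(u)=K(u\uhr\gamma)$. For a finite
set $s$ let
$$K^s(u)=\{g+t\mid g\in K(u),\ t\subseteq s\}.$$
By {\sf CH} we can list the tests at $\beta$ as $\tau_{\beta,\nu}$,
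$\nu<\omega_1$. These lists do not depend on any system.

\begin{defi}\label{defi:admissible}
Suppose a system is defined on $X$. The test $(X,\gamma,K)$ at $\beta$ is
\emph{$\delta$-admissible} if
\begin{enumerate}
\item[(A1)] $\ell(X)\le\gamma\le\delta$;
\item[(A2)] $X\cap\eta\subseteq e_\eta[\delta]$ for all $\eta\in X$;
\item[(A3)] for all $u\in T_\gamma$, $g\in F_X(u)$, $\eta<\beta$ and finite $s$
there is $g'\in F_X(u)\setminus K^s(u)$ with $g'\uhr\eta=g\uhr\eta$.
\end{enumerate}
\end{defi}

Together with our system we shall construct sets
$D_\delta\subseteq\dom d_\delta$ of ordinals of cofinality $\omega$, such that
for $\beta\in D_\delta$ the test $\tau_{\beta,d_\delta(\beta)}$ is
$\delta$-admissible. For the rest of this section suppose that such objects are
given, and fix $\delta$. We denote the first and last components of
$\tau_{\beta,d_\delta(\beta)}$ by $X^\delta_\beta$ and $K^\delta_\beta$, and
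omit the superscript when it is clear. By (A1) we have
$K_\beta(u)=K_\beta(\varphi_\delta u)$.

A set $Z$ \emph{touches} $\beta\in D_\delta$ if $Z\cap X_\beta$ is cofinal in
$\beta$. From (A2) we get:
\begin{equation}\label{eq:full}
\text{if a $\delta$-full set $W$ touches $\beta\in D_\delta$, then }
X_\beta\subseteq W.
\end{equation}
We call $Z$ \emph{$\delta$-closed} if it is $\delta$-tame and includes
$X_\beta$ for each $\beta\in D_\delta$ which it touches.

\subsection{Separation}

Let $\hgt u\ge\max\{\delta,\ell(Y)\}$, $f\in F_Y(u)$ and
$g\in F_Y(\varphi_\delta u)$, and let $s$ be finite. The set of
\emph{exceptions} is
$$E_s(f,g)=\{\beta\in D_\delta\mid X_\beta\subseteq Y\text{ and both }
f\uhr X_\beta,\ g\uhr X_\beta\text{ lie in }(K_\beta)^s(u)\}.$$
The parameters $\delta$ and $u$ will be clear from the context. The definition
is symmetric in $(u,f)$ and $(\varphi_\delta u,g)$, and
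\begin{equation}\label{eq:mod}
E_s(f+t,g+t')\subseteq E_{s'}(f,g)\quad\text{whenever }
s\cup t\cup t'\subseteq s'.
\end{equation}

\begin{defi}\label{defi:sep}
The set $Y$ is \emph{$\delta$-separated} if for all $u,f,g,s$ as above
\begin{enumerate}
\item[(F)] $E_s(f,g)$ is finite, and
\item[(C)] for every $\delta$-tame $Z$ there is $h\in F_Y(\varphi_\delta u)$
which agrees with $g$ on $Y\cap Z$, such that $Z$ touches every member of
$E_s(f,h)$.
\end{enumerate}
\end{defi}

These statements depend on $u$ only through $u\uhr\max\{\delta,\ell(Y)\}$, so
it suffices to check them on any one sufficiently high level. They depend on
$Z$ only through $Z\cap Y$. If $Y\subseteq\alpha$, they refer only to
$D_\delta\cap(\alpha+1)$. By extending $f$ and $g$ one sees that subsets of
$\delta$-separated sets are $\delta$-separated.

Tame sets can have continuum many traces on $Y$. The next lemma reduces (C) to
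countably many instances, which is what allows us to secure it in $\omega$
steps.

\begin{lm}\label{lm:countable}
For each countable $Y$ there is a non-empty countable family $\cZ_\delta(Y)$ of
$\delta$-tame sets, not depending on the system, with the following property.
If, for all $u,f,g,s$, statement {\rm(F)} holds and {\rm(C)} holds for all
$Z\in\cZ_\delta(Y)$, then $Y$ is $\delta$-separated.
\end{lm}
\begin{proof}
For finite $c\subseteq Y$ let $W_c$ be the largest $\delta$-full set disjoint
from $c$. By Lemma~\ref{lm:traces} we can choose countably many $\delta$-old
sets which represent all traces of $\delta$-old sets on $Y$. Let
$\cZ_\delta(Y)$ consist of the sets $S\cup W_c$ with $S$ one of these
representatives.

Let $u,f,g,s$ and $Z=S\cup W$ be given, where $W$ is $\delta$-full and, without
loss of generality, $S$ is a representative. For each of the finitely many
$\beta\in E_s(f,g)$ not touched by $Z$ pick a point of $X_\beta\setminus W$.
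Let $c$ be the set of these points. Then $W\subseteq W_c$. Take $h$ as in (C)
for $S\cup W_c$. It agrees with $g$ on $Y\cap Z$.

Consider $\beta\in E_s(f,h)$. If $S$ touches $\beta$, then so does $Z$.
Otherwise $W_c$ touches $\beta$, so $X_\beta\subseteq W_c$ by \eqref{eq:full}.
Then $h$ and $g$ agree on $X_\beta$, whence $\beta\in E_s(f,g)$. Since
$X_\beta\cap c=\varnothing$, no point was picked for $\beta$. So $Z$ touches
$\beta$ in this case too.
\end{proof}

\begin{lm}\label{lm:glue}
Suppose the system is defined on $Y$ and that $Y\cap\eta$ is
$\delta$-separated. Then $Y$ is $\delta$-separated in each of the following
cases.
\begin{enumerate}[a)]
\item At most one $\beta\in D_\delta$ satisfies $\beta>\eta$ and
$X_\beta\subseteq Y$.
\item There is a $\delta$-full, $\delta$-separated set $Y_0$ with
$Y\setminus\eta\subseteq Y_0\subseteq Y$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $u,f,g,s,Z$ be given. The exceptions $\beta\le\eta$ are those of
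$f\uhr\eta$ and $g\uhr\eta$. So there are finitely many, and we can modify $g$
on a finite subset of $(Y\cap\eta)\setminus Z$ so that $Z$ touches all
exceptions $\beta\le\eta$. Further changes outside $\eta$ will not affect this.

In case a), (F) is clear. Suppose the one remaining $\beta$ exists and is not
touched by $Z$. Choose $\eta'\in[\eta,\beta)$ with
$Z\cap X_\beta\subseteq\eta'$. By (A3), a finite change on
$X_\beta\setminus\eta'$ ensures that $\beta$ is no exception.

In case b), every $\beta\in D_\delta$ with $\beta>\eta$ and
$X_\beta\subseteq Y$ is touched by $Y_0$, so $X_\beta\subseteq Y_0$. This gives
(F). To finish the proof of (C), apply (C) for $Y_0$ with the $\delta$-tame set
$Z\cup\eta$. An ordinal $\beta>\eta$ touched by $Z\cup\eta$ is touched by $Z$.
\end{proof}

\section{Statement of the results}\label{sec:results}

\begin{thm}\label{thm:main}
Assume $\dia$. Then there is a Souslin $(\omega_1,\omega_2)$-forest which is
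closed under finite modifications. Consequently there is a Souslin algebra $\B$
of cardinality $\aleph_2$ such that $\B\uhr b$ is big for every $b>0$.
\end{thm}

The next two theorems show that neither coherence nor chain homogeneity can be
added to this conclusion. We write {\sf SCFA} for Jensen's subcomplete forcing
axiom, which asserts that any $\aleph_1$ dense subsets of a subcomplete forcing
are met by a filter. Jensen proved that ${\sf SCFA}+\dia$ is consistent
relative to a supercompact cardinal \cite{JensenFA,Jensen}.

\begin{thm}\label{thm:coherent}
Under ${\sf SCFA}+{\sf CH}$ there is no coherent Souslin
$(\omega_1,\omega_2)$-forest which is closed under finite modifications.
\end{thm}

A Boolean algebra is \emph{chain homogeneous} if any two of its maximal chains
are order isomorphic. The following answers \cite[Question~8.5]{SF}.

\begin{thm}\label{thm:chain}
If {\sf ZFC} is consistent, then so is ${\sf ZFC}+\dia$ together with the
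statement that no Souslin algebra is chain homogeneous.
\end{thm}

The big algebra of \cite{SF} forces a Kurepa tree \cite[Prop.~8.3]{SF}. Part b)
of the following corollary shows that this is not a consequence of its size.

\begin{cor}
\begin{enumerate}[a)]
\item Under $\dia$, each small Souslin algebra is a complete subalgebra of a
big one.
\item Relative to a Mahlo cardinal, it is consistent that there is a big
Souslin algebra while no c.c.c.\ extension contains a Kurepa tree.
\end{enumerate}
\end{cor}
\begin{proof}[Proof from Theorem~\ref{thm:main}]
It is well known that c.c.c.\ forcings of size $\aleph_1$ preserve $\dia$. So a
small Souslin algebra $\A$ forces that there is a big Souslin algebra
$\dot\B$. The completion of $\A*\dot\B$ is atomless, has the c.c.c.\ and adds
no $\omega$-sequences. It is big, since a set of complete generators for it
yields one for $\dot\B$. For b), collapse a Mahlo cardinal to $\aleph_2$ by the
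Levy collapse. Then $\dia$ holds, and by \cite{JS} no c.c.c.\ extension
contains a Kurepa tree.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We construct a system on $[\omega_2]^{\le\omega}$ for which $\PP_{\omega_2}$
has the c.c.c. Then
$$\cF=\{g\mid(u,g)\in\PP_{\omega_2}\text{ for some }u\in T\}$$
is a forest closed under finite modifications. Compatible conditions have
second coordinates which are compatible in $\cF$, so $\cF$ has the c.c.c., and
Lemma~\ref{lm:forest} gives the theorem.

The recursion does not rely on the chain condition, which is verified
afterwards. Fix a $\dia$-sequence $(R_\lambda)_{\lambda<\omega_1}$.

\subsection{Setting up the recursion}

By recursion on $\alpha\le\omega_2$ we define the system on
$[\alpha]^{\le\omega}$ and the sets $D_\delta\cap(\alpha+1)$, so that
\begin{equation}\label{eq:hyp}
\text{every countable subset of $\alpha$ is $\delta$-separated for every }
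\delta<\omega_1.
\end{equation}
If $\alpha=0$ or $\cf\alpha>\omega$, there is nothing to do. If
$\alpha=\eta+1$, the system extends in a unique way, and \eqref{eq:hyp} follows
from Lemma~\ref{lm:glue}.a).

Let $\cf\alpha=\omega$. Choose an increasing sequence
$(H_\gamma)_{\gamma<\omega_1}$ of countable sets with union $\alpha$, such that
$H_0=\varnothing$ and $H_\gamma$ is $\gamma$-full. For $0<\lambda<\omega_1$ let
$$\cJ_\lambda=\{Y\mid Y\subseteq H_\gamma\text{ for some }\gamma<\lambda\}.$$
Let $\cI_\lambda$ be the ideal generated by $\cJ_\lambda$ and the bounded
countable subsets of $\alpha$. Choose a club $C_\alpha\subseteq\omega_1$,
consisting of $1$ and limit ordinals, such that for $\gamma<\lambda\in C_\alpha$
\begin{enumerate}
\item[(B1)] $H_\gamma$ is $\lambda$-old;
\item[(B2)] for each $\delta\ge\lambda$, only finitely many limit points of
$H_\gamma$ lie in $\dom d_\delta$;
\item[(B3)] $\ell(H_\gamma\cap\eta)\le\lambda$ for all $\eta<\alpha$.
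\end{enumerate}
For (B2) we apply Lemma~\ref{lm:guess}.a) to the closure of $H_\gamma$ in
$\omega_2$, and for (B3) we use $\cf\alpha=\omega$. Also fix an injective
enumeration $(p_\nu)_{\nu<\omega_1}$ of all pairs $(v,a)$ where $v\in T$ and
$a$ is a countable partial function from $\alpha$ to $2$.

We now run an inner recursion on $\lambda\in C_\alpha$. At stage $\lambda$ we
shall have
\begin{itemize}
\item extended the system to $\cI_\lambda$, with $\ell(Y)\le\lambda$ for all
$Y\in\cJ_\lambda$;
\item decided for each $\delta<\lambda$ whether $\alpha\in D_\delta$, with
$X^\delta_\alpha\in\cJ_\lambda$ if so;
\item made all members of $\cI_\lambda$ $\delta$-separated for all
$\delta<\lambda$.
\end{itemize}
As the union of the $\cI_\lambda$ is $[\alpha]^{\le\omega}$, this yields
\eqref{eq:hyp}. The ideal $\cI_1$ contains only bounded sets, so we can start
by declaring $\alpha\notin D_0$. At limit points of $C_\alpha$ we take unions.
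It remains to pass from $\lambda$ to the next element $\mu$ of $C_\alpha$.

\subsection{Admitting new tests}\label{sec:admit}

For $\lambda\le\delta<\mu$ we put $\alpha$ into $D_\delta$ if and only if
$d_\delta(\alpha)$ is defined, the first component of
$\tau_{\alpha,d_\delta(\alpha)}$ lies in $\cJ_\lambda$, and this test is
$\delta$-admissible.

Let $Y\in\cI_\lambda$ and $\lambda\le\delta<\mu$. By (B2), the ordinals
$\beta\in D_\delta\cap\alpha$ with $X^\delta_\beta\subseteq Y$ are bounded in
$\alpha$. So Lemma~\ref{lm:glue}.a) applies. Thus the members of $\cI_\lambda$
are $\delta$-separated for all $\delta<\mu$.

Let $\cH=\cI_\lambda\cap\cJ_\mu$. This ideal is generated by the sets
\begin{equation}\label{eq:gen}
H_\gamma\cup(H_{\gamma'}\cap\eta),\qquad
\gamma<\lambda,\quad\gamma'<\mu,\quad\eta<\alpha,
\end{equation}
of which there are countably many. By (B3) we have $\ell(Y)\le\mu$ for
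$Y\in\cH$.

\begin{lm}\label{lm:closed}
Let $\Delta\subseteq\mu$ be finite. Each member of $\cH$ is contained in a
member of $\cH$ which is $\delta$-closed for all $\delta\in\Delta$.
\end{lm}
\begin{proof}
Start with a set as in \eqref{eq:gen}. Increase $\gamma<\lambda$ so that
$\delta\le\gamma$ for all $\delta\in\Delta\cap\lambda$, and so that
$X^\delta_\alpha\subseteq H_\gamma$ whenever $\delta\in\Delta$ and
$\alpha\in D_\delta$. Next increase $\gamma'<\mu$ so that it bounds
$\Delta\cup\{\gamma\}$. Finally use (B2) to increase $\eta<\alpha$ so that, for
$\delta\in\Delta\setminus\lambda$, no limit point of $H_\gamma$ in
$(\eta,\alpha)$ belongs to $D_\delta$. Let $Z$ be the resulting set.

For $\delta\in\Delta\cap\lambda$ the set $Z$ is $\delta$-full, hence
$\delta$-closed. For $\delta\in\Delta\setminus\lambda$ it is $\delta$-tame by
(B1). If it touches $\beta\in D_\delta$, then $\beta=\alpha$ or
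$\beta\le\eta$. In the first case $X_\beta\subseteq H_\gamma$. In the second,
$\beta$ is touched by the $\delta$-full set $Z\cap\eta=H_{\gamma'}\cap\eta$,
and \eqref{eq:full} applies.
\end{proof}

\subsection{Choosing the new classes}\label{sec:choose}

Let $H=\bigcup_{\gamma<\mu}H_\gamma=\bigcup\cH$. We construct functions
$G_u:H\to2$ for $u\in T_\mu$, such that $G_u\uhr Y\in F_Y(u)$ for all
$Y\in\cH$. For $Y\in\cJ_\mu$ we then let $F_Y(u)$ be the class of $G_u\uhr Y$.
This is a system on $\cJ_\mu$ with $\ell\le\mu$. It agrees with the given one
on $\cH$, so the two combine to a system on $\cI_\mu$.

Let $A_\lambda$ be the set of those $p_\nu=(v,a)$, $\nu\in R_\lambda$, for
which $\dom a\in\cJ_\lambda$, $\ell(\dom a)\le\hgt v<\lambda$ and
$a\in F_{\dom a}(v)$. There are countably many tasks of the following two
kinds.
\begin{itemize}
\item A \emph{sealing task} is a pair $(u,t)$ with $u\in T_\mu$ and
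$t\subseteq H$ finite.
\item A \emph{correction task} is a tuple $(u,\delta,\gamma,Z,s,t_0,t_1)$ with
$u\in T_\mu$, $\delta,\gamma<\mu$, $Z\in\cZ_\delta(H_\gamma)$ and
$s,t_0,t_1\subseteq H$ finite.
\end{itemize}
Write $T_\mu$ as the increasing union of finite sets $U_n$ with
$U_0=\varnothing$. We view $U_n$ as an induced subgraph of the graph in
Lemma~\ref{lm:tree}.b). Assign the tasks to distinct steps $n<\omega$ in such a
way that $u\in U_n$, and for a correction task also $\varphi_\delta u\in U_n$.

At the beginning of step $n$ we have a finite set $s_n$, a set $Z_n\in\cH$
which is $\delta$-closed for each label $\delta$ of an edge in $U_n$, and
functions $g^n_u\in F_{Z_n}(u)$ for $u\in U_n$. All these increase with $n$,
and $s_0=Z_0=\varnothing$. The step has three parts.

\smallskip
\emph{1. The task.} Suppose the task is $(u,t)$ and there is
$(v,a)\in A_\lambda$ such that $v\le u$ and $g^n_u\cup(a+t)$ is a function.
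Choose such a pair. We shall ensure that $g^{n+1}_u$ extends $a+t$. If there is
no such pair, the task is dropped.

Suppose the task is $(u,\delta,\gamma,Z,s,t_0,t_1)$. The set
$Y=H_\gamma\cap Z_n$ is $\delta$-separated. So by (C) there is a finite
$t_2\subseteq Y\setminus Z$ such that
\begin{equation}\label{eq:task}
Z\text{ touches each member of }
E_s\big((g^n_u+t_0)\uhr Y,\ (g^n_{\varphi_\delta u}+t_1+t_2)\uhr Y\big).
\end{equation}
Put $s_{n+1}=s_n\cup s\cup t_0\cup t_1\cup t_2$. At steps without a correction
task let $s_{n+1}=s_n$.

\smallskip
\emph{2. The domain.} Use Lemma~\ref{lm:closed} to choose $Z_{n+1}\in\cH$ which
is $\delta$-closed for all labels $\delta$ occurring in $U_{n+1}$. We let it
include $Z_n$, the $n$-th generator of $\cH$, and $\dom a$ if a pair $(v,a)$
has just been chosen.

\smallskip
\emph{3. The functions.} Select a root in each connected component of $U_n$. If
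a pair $(v,a)$ has been chosen for the task $(u,t)$, let $u$ be one of the
roots. For each root $w$ extend $g^n_w$ to some
$g^{n+1}_w\in F_{Z_{n+1}}(w)$, respecting the commitment from part~1.

Now move outwards from the roots. Suppose that $g^{n+1}_w$ is defined and that
$w'=\varphi_\delta w\in U_n$ is a neighbour which has not been treated. Extend
$g^n_{w'}$ to some $g\in F_{Z_{n+1}}(w')$. Apply (C) for the $\delta$-separated
set $Z_{n+1}$ to the functions $g^{n+1}_w$ and $g$, the finite set $s_{n+1}$
and the $\delta$-tame set $Z_n$. Let $g^{n+1}_{w'}$ be the result. It extends
$g^n_{w'}$. Since $Z_n$ is $\delta$-closed,
\begin{equation}\label{eq:edge}
\beta\in E_{s_{n+1}}(g^{n+1}_w,g^{n+1}_{w'})\quad\text{implies}\quad
X^\delta_\beta\subseteq Z_n.
\end{equation}
The graph has no cycles or multiple edges, so this procedure uses every edge of
$U_n$ exactly once. Finally, for $w\in U_{n+1}\setminus U_n$ choose
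$g^{n+1}_w\in F_{Z_{n+1}}(w)$ arbitrarily.

\smallskip
After $\omega$ steps let $G_u$ be the union of the $g^n_u$.

\subsection{Verification of separation}

Let $\delta,\gamma<\mu$ and $u\in T_\mu$, and put $u'=\varphi_\delta u$. We
claim that if $u,u'\in U_n$, then
\begin{equation}\label{eq:limit}
\beta\in E_{s_{n+1}}(G_u\uhr H_\gamma,\ G_{u'}\uhr H_\gamma)
\quad\text{implies}\quad X_\beta\subseteq Z_n.
\end{equation}
Indeed, for such a $\beta$ we have $X_\beta\in\cH$: it is a subset of
$H_\gamma$, it is bounded if $\beta<\alpha$, and it lies in $\cJ_\lambda$ if
$\beta=\alpha$. If $X_\beta\not\subseteq Z_n$, there is therefore $m\ge n$ with
$X_\beta\subseteq Z_{m+1}$ and $X_\beta\not\subseteq Z_m$. As
$s_{n+1}\subseteq s_{m+1}$, this contradicts \eqref{eq:edge} at step $m$.

We deduce that $H_\gamma$ is $\delta$-separated. Let
$$f=(G_u+t_0)\uhr H_\gamma,\qquad g=(G_{u'}+t_1)\uhr H_\gamma,$$
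a finite set $s$ and $Z\in\cZ_\delta(H_\gamma)$ be given. We may assume
$s,t_0,t_1\subseteq H$. Let $n$ be the step of the corresponding correction
task, let $t_2$ be the set chosen there, and put $h=g+t_2$. Then $h$ agrees
with $g$ on $H_\gamma\cap Z$. By \eqref{eq:mod} and \eqref{eq:limit}, each
$\beta\in E_s(f,g)\cup E_s(f,h)$ satisfies
$X_\beta\subseteq H_\gamma\cap Z_n$. So $E_s(f,g)$ is finite, because
$H_\gamma\cap Z_n$ is $\delta$-separated. By \eqref{eq:task}, $Z$ touches each
member of $E_s(f,h)$. Now Lemma~\ref{lm:countable} applies.

Each member of $\cI_\mu$ is contained in the union of a bounded countable set
and some $H_\gamma$ with $\delta\le\gamma<\mu$. Such a union is
$\delta$-separated by Lemma~\ref{lm:glue}.b). This completes both recursions.

\subsection{The chain condition at countable cofinality}

We show by induction on $\alpha\le\omega_2$ that $\PP_\alpha$ has the c.c.c.
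From now on all models contain the entire construction.

The forcing $\PP_0$ is just $T$. In $\PP_{\eta+1}$, conditions that do not
disagree at $\eta$ are compatible whenever their restrictions to $\eta$ are,
which settles the successor case. Any $\aleph_1$ conditions of
$\PP_{\omega_2}$ lie in an earlier $\PP_\alpha$. So only the cofinalities
$\omega$ and $\omega_1$ need an argument.

Let $\cf\alpha=\omega$, and let $A$ be a maximal antichain of $\PP_\alpha$.
Choose a model $M\ni\alpha,A$ such that $\lambda=M\cap\omega_1$ satisfies
$R_\lambda=\{\nu<\lambda\mid p_\nu\in A\}$. Then $\lambda\in C_\alpha$ and
$A_\lambda=A\cap M$. Consider the passage from $\lambda$ to $\mu$, and a
sealing task $(u,t)$ treated at step $n$. The pair $(u,g^n_u+t)$ is a
condition. Its domain $Z_n$ is contained in $H_\gamma\cup\eta$ for some
$\gamma<\lambda$ and $\eta<\alpha$, and we can take $\eta\in M$ because
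$M\cap\alpha$ is cofinal in $\alpha$. By Lemma~\ref{lm:reflect} this condition
is compatible with a member of $A\cap M$. So the task was not dropped, and
$$(u,(G_u+t)\uhr H_\lambda)$$
extends a member of $A\cap M$. As $u$ and $t$ vary, these conditions form a
maximal antichain of $\PP_\alpha$. Hence $A=A\cap M$.

\subsection{The chain condition at cofinality $\omega_1$}

Let $\cf\alpha=\omega_1$, and suppose that $A$ is an uncountable maximal
antichain of $\PP_\alpha$. We turn $A$ into tests which contradict
\eqref{eq:hyp}.

There is $v_0\in T$ such that each $u\ge v_0$ is comparable with the first
coordinates of uncountably many members of $A$. Otherwise the nodes for which
this fails would be dense in $T$. They would contain a maximal antichain, which
is countable, and so $A$ would be countable.

List the finite subsets of $\alpha$ as $(t_\xi)_{\xi<\omega_1}$. Let
$(M_i)_{i<\omega_1}$ be a continuous $\in$-chain of models containing
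$\alpha$, $A$, $v_0$ and this list. Put
$$Y_i=M_i\cap\alpha,\qquad\beta_i=\sup Y_i,\qquad
\gamma_i=\max\{\ell(Y_i),M_i\cap\omega_1\}.$$
The $\beta_i$ are strictly increasing and have cofinality $\omega$. For
$\hgt u\ge\gamma_i$ let
$$L_i(u)=\{g\in F_{Y_i}(u)\mid(u,g)\text{ extends no member of }A\cap M_i\}.$$
This depends only on $u\uhr\gamma_i$, so $(Y_i,\gamma_i,L_i)$ is a test at
$\beta_i$.

\begin{lm}\label{lm:thread}
\begin{enumerate}[a)]
\item If $u\ge v_0$ and $\hgt u\ge\gamma_i$, then $L_i(u)\neq\varnothing$.
\item The test $(Y_i,\gamma_i,L_i)$ satisfies {\rm(A3)}.
\end{enumerate}
\end{lm}
\begin{proof}
a) Choose $(v,a)\in A\setminus M_i$ with $v$ comparable with $u$. Extend it to
a condition $(u',g)$ with $u'\ge u$ and $Y_i\subseteq\dom g$. Then
$(u,g\uhr Y_i)$ is a condition compatible with $(v,a)$, so it extends no member
of $A\cap M_i$.

b) Let $u\in T_{\gamma_i}$, $g\in F_{Y_i}(u)$, $\eta<\beta_i$ and $s$ be given.
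We may assume $s\subseteq Y_i$ and, after increasing $\eta$, that
$s\subseteq\eta\in Y_i$. We go through the finitely many $t\subseteq s$ while
enlarging a function $h\in M_i$, initially empty, with
$\dom h\subseteq Y_i\setminus\eta$ and $h\in F_{\dom h}(u)$. When $t$ comes up,
Lemma~\ref{lm:reflect} gives $(v,a)\in A\cap M_i$ compatible with
$$\big(u,\ ((g+t)\uhr\eta)\cup h\big).$$
Since $(v,a)\in M_i$, we have $v\le u$ and $\dom a\subseteq Y_i$, so
$a\uhr\eta\subseteq g+t$. Replace $h$ by $h\cup a\uhr[\eta,\alpha)$. In the end
let $g'$ agree with $h$ on $\dom h$ and with $g$ elsewhere on $Y_i$. Then
$g'\in F_{Y_i}(u)$ and $g'\uhr\eta=g\uhr\eta$. For each $t\subseteq s$ the
condition $(u,g'+t)$ extends a member of $A\cap M_i$. So
$g'\notin L_i^s(u)$.
\end{proof}

For each $\xi$, the test $(Y_i,\gamma_i,L_i^{t_\xi})$ also satisfies (A3),
because $(L_i^t)^s=L_i^{t\cup s}$. Choose $\nu(\xi,i)<\omega_1$ with
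$$\tau_{\beta_i,\nu(\xi,i)}=(Y_i,\gamma_i,L_i^{t_\xi}).$$
By Lemma~\ref{lm:guess}.b) there is $\delta=M_\delta\cap\omega_1$ such that for
each $\xi<\delta$ some $i<\delta$ satisfies $d_\delta(\beta_i)=\nu(\xi,i)$.

For such $\xi$ and $i$ we have $\beta_i\in D_\delta$. To see this, note that
$M_i\in M_\delta$. By elementarity $\gamma_i<\delta$, and (A2) holds for $Y_i$
and $\delta$. So the test is $\delta$-admissible. Again by elementarity, $Y_i$
belongs to the ideal $\cJ_\lambda$ of stage $\beta_i$ for some
$\lambda\in C_{\beta_i}\cap\delta$. Hence the test was admitted in
Section~\ref{sec:admit}.

Now choose $u\ge v_0$ of height at least $\gamma_\delta$. Since
$\hgt v_0<\delta$, we also have $\varphi_\delta u\ge v_0$. By
Lemma~\ref{lm:thread}.a) there are
$$f\in L_\delta(u)\qquad\text{and}\qquad g\in L_\delta(\varphi_\delta u).$$
The set $Y_\delta$ is $\delta$-separated. Applying (C) with
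$Z=s=\varnothing$ we obtain $h\in F_{Y_\delta}(\varphi_\delta u)$ with
$$E_\varnothing(f,h)=\varnothing.$$
The functions $g$ and $h$ differ on a finite subset of $Y_\delta$. This set
lies in $M_\delta$, so $h=g+t_\xi$ for some $\xi<\delta$. Take $i<\delta$ with
$d_\delta(\beta_i)=\nu(\xi,i)$. As $A\cap M_i\subseteq A\cap M_\delta$ and
$\gamma_i<\delta$, we have
$$f\uhr Y_i\in L_i(u)\qquad\text{and}\qquad
g\uhr Y_i\in L_i(\varphi_\delta u)=L_i(u).$$
Thus both $f\uhr Y_i$ and $h\uhr Y_i$ lie in
$L_i^{t_\xi}(u)=K^\delta_{\beta_i}(u)$. This means
$\beta_i\in E_\varnothing(f,h)$, a contradiction.

So $\PP_{\omega_2}$ has the c.c.c., and Theorem~\ref{thm:main} is
proved.\hfill$\square$

\section{Limits of the hypothesis and open problems}\label{sec:limits}

\subsection{Coherence}

We show that the dependence of our system on $T$ cannot be removed. Recall the
following from \cite{Jensen}, cf.\ also \cite[\S2]{Fuchs}. A forcing $\PP$ of
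density $\kappa$ is \emph{subcomplete} if the following holds for all
sufficiently large $\theta$. Let $N=L_\tau[A]$ satisfy ${\sf ZFC}^-$, with
$\theta<\tau$ and $H_\theta\subseteq N$. Let $\sigma:\bar N\to N$ be
elementary, where $\bar N$ is countable, transitive and full in Jensen's sense,
and let $\sigma(\bar\theta,\bar\PP,\bar s)=(\theta,\PP,s)$. Let $\bar G$ be
$\bar\PP$-generic over $\bar N$. Then some condition forces that there is an
elementary $\sigma':\bar N\to N$ with
\begin{enumerate}[(i)]
\item $\sigma'(\bar\theta,\bar\PP,\bar s)=(\theta,\PP,s)$,
\item $\Hull^N(\kappa\cup\ran\sigma')=\Hull^N(\kappa\cup\ran\sigma)$,
\item $\sigma'[\bar G]$ contained in the generic filter.
\end{enumerate}
We shall not need the definition of fullness. We use Jensen's theorem that
Namba forcing is subcomplete under {\sf CH} \cite{Jensen}.

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Suppose $\cF$ is such a forest. The members with a given domain form a single
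class, so the union of two members belongs to $\cF$ whenever it is a function.
Let $\QQ$ consist of the pairs $(g,\beta)$ with $g\in\cF$ and
$\dom g\subseteq\beta<\omega_2$, where
$$(g',\beta')\le(g,\beta)\iff\beta'\ge\beta\text{ and }g'\uhr\beta=g.$$
For $\xi<\omega_1$, the conditions for which $\dom g$ has order type at least
$\xi$ are dense. A filter meeting all these sets yields a function, with domain
of order type $\omega_1$, whose countable restrictions all lie in $\cF$. This
is impossible as $\cF$ is Souslin. Let $\PP$ be the disjoint sum of
$\kappa=2^{\aleph_2}$ copies of $\QQ$. It has density $\kappa$, and it suffices
to show that it is subcomplete.

Let $\theta$ be large, and let $N,\bar N,\sigma,s,\bar G$ be as in the
definition. The filter $\bar G$ lies in one summand, whose index we suppress.
It is generated by a descending sequence $(\bar g_n,\bar\beta_n)_{n<\omega}$,
where the $\bar\beta_n$ are cofinal in $\omega_2^{\bar N}$.

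Namba forcing is definable in $N$ and has density at most $\kappa$. Apply its
subcompleteness to $\sigma$, the parameter $(\PP,s)$ and any filter which is
Namba generic over $\bar N$. In a forcing extension we obtain an elementary
$\sigma^*:\bar N\to N$ with (i) and (ii). It maps the generic $\omega$-sequence
over $\bar N$ pointwise to one over $V$, so it maps $\omega_2^{\bar N}$
cofinally into $\omega_2^V$. Hence $g^*=\bigcup_n\sigma^*(\bar g_n)$ satisfies
$g^*\uhr\beta\in\cF$ for all $\beta<\omega_2^V$.

In a further extension, list the maximal antichains of $\cF$ which lie in $V$
as $(A_k)_{k<\omega}$. We choose $\varnothing=h_0\subseteq h_1\subseteq\cdots$
in $\cF$ such that each $h_k\cup g^*$ is a function. Given $h_k$, use the
c.c.c.\ to find $\beta<\omega_2^V$ which bounds $\dom h_k$ and the domains of
all members of $A_k$. Some $a\in A_k$ is compatible with
$h_k\cup(g^*\uhr\beta)$, and we put $h_{k+1}=h_k\cup a$. The $h_k$ generate a
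filter $G^*\subseteq\cF$ which is generic over $V$. It meets each $\cF_Y$, so
it contains all the $\sigma^*(\bar g_n)$.

Thus in an extension of $V[G^*]$ there is an elementary $\sigma':\bar N\to N$
which satisfies (i) and (ii) and sends each $\bar g_n$ into $G^*$. Such maps
correspond to infinite branches through a tree of finite approximations in
$V[G^*]$. An approximation gives the values of $\sigma'$, taken from
$\Hull^N(\kappa\cup\ran\sigma)$, on an initial segment of a fixed enumeration
of $\bar N$. For each $x$ in that segment it also names a Skolem term, finitely
many ordinals below $\kappa$ and finitely many members of $\bar N$. Once the
images of these members are determined, the term must yield $\sigma(x)$ from
them and the ordinals. By absoluteness of well-foundedness there is such a
$\sigma'$ in $V[G^*]$. Since $\cF$ adds no $\omega$-sequences, $\sigma'\in V$.

Now $g=\bigcup_n\sigma'(\bar g_n)$ belongs to $V$ and has a countable domain
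$Y$. It coincides with the member of $G^*\cap\cF_Y$, so $g\in\cF$. Therefore
$(g,\sup_n\sigma'(\bar\beta_n))$, in the appropriate summand, is a condition
below all of $\sigma'[\bar G]$. It forces (iii).
\end{proof}

\subsection{Chain homogeneity}

The next lemma is proved by Silver's splitting argument, which Jensen and
Schlechta \cite{JS} applied to branches in c.c.c.\ extensions.

\begin{lm}\label{lm:noauto}
Let $V[G]$ be an extension by a $\sigma$-closed forcing, and let $\A\in V$ be a
Souslin algebra in both models. Then each automorphism of $\A$ in $V[G]$
belongs to $V$.
\end{lm}
\begin{proof}
Suppose $\pi$ is a new automorphism. The elements $a$ for which the restriction
of $\pi$ to $\A\uhr a$ lies in $V$ form a $\sigma$-ideal. By the c.c.c.\ it has
a largest element, whose complement $a_0$ is non-zero. We work in $V$, below a
condition forcing that $\dot\pi$ is an automorphism whose restriction to
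$\A\uhr a$ is new for all $0<a\le a_0$.

Say that conditions $p,q$ \emph{split} $a$ if for some $c\in\A$ we have
$p\Vdash\dot\pi(a)\le c$ and $q\Vdash\dot\pi(a)\le-c$. Let $p,q$ and
$0<a\le a_0$ be given. As $p$ does not decide $\dot\pi$ on $\A\uhr a$, there
are $a_1\le a$ and extensions $p',q'$ which force $\dot\pi(a_1)$ to be $b$ and
$c$ respectively, with $b\ne c$. By symmetry assume $b-c>0$. Extend $p'$ to
decide $a'=\dot\pi^{-1}(b-c)$. Then $0<a'\le a_1$, and the two conditions split
$a'$. Repeating this, and using $\sigma$-closure and the c.c.c., we see that
any two conditions have extensions which split all members of some partition of
$a_0$.

Build a binary tree of conditions $q_z$, $z\in2^{<\omega}$, such that the two
immediate successors of $q_z$ split all members of a partition $A_z$ of $a_0$.
By distributivity some $a>0$ lies below a member of each $A_z$. For
$x\in2^\omega$ choose a condition below all $q_{x\uhr n}$ which forces
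$\dot\pi(a)=b_x$ for some $b_x$. The $b_x$ are non-zero and pairwise disjoint,
contradicting the c.c.c.
\end{proof}

We use two facts from \cite{SF}. A maximal chain of a Souslin algebra
completely generates a small Souslin algebra \cite[\S1.3]{SF}. A small, chain
homogeneous Souslin algebra has $2^{\aleph_1}$ automorphisms
\cite[Prop.~8.1]{SF}.

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Over a model of {\sf GCH}, add $\aleph_3$ subsets of $\omega_1$ with countable
conditions. In the extension $\dia$ holds and $2^{\aleph_1}=\aleph_3$. Suppose
it contains a chain homogeneous Souslin algebra $\B$, and let $\A$ be
completely generated by a maximal chain of $\B$. Each maximal chain of $\A$ is
closed under the sums and products of $\B$ and has no jumps, so it is maximal
in $\B$. Hence $\A$ is small and chain homogeneous, and has $\aleph_3$
automorphisms.

By {\sf CH} we may assume that $\A$ has underlying set $\omega_1$. Then it
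belongs to an intermediate model generated by $\aleph_1$ of the generic sets.
That model has the same $\omega$-sequences of ordinals as the final one, so
$\A$ is a Souslin algebra there. It satisfies $2^{\aleph_1}=\aleph_2$, and the
remaining forcing is $\sigma$-closed and preserves cardinals. By
Lemma~\ref{lm:noauto}, $\A$ has at most $\aleph_2$ automorphisms in the final
model, a contradiction.
\end{proof}

\subsection{Open problems}

Theorem~\ref{thm:main} shows that $\dia$ attains Solovay's bound when
$2^{\aleph_1}=\aleph_2$. Our argument uses at several points that the proper
initial segments of $\omega_2$ have size at most $\aleph_1$.

\begin{question}
Does $\dia$ always yield a Souslin algebra of cardinality $2^{\aleph_1}$?
\end{question}

The completion of a coherent forest closed under finite modifications is
homogeneous \cite{Notaro}, and the construction in \cite{SF} rests on
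homogeneity. Theorems~\ref{thm:coherent} and~\ref{thm:chain} show that neither
route is available from $\dia$ alone.

\begin{question}
Does $\dia$ yield a homogeneous big Souslin algebra?
\end{question}

\end{document}
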